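\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,enumerate,thm-restate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\title{Optimal query complexity of packing common bases in matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether the ground set of two matroids of rank $r$ on $n=kr$ elements can be partitioned into $k$ common bases can be decided by querying all $\binom nr$ sets of size $r$. B\'erczi and Schwarcz showed that exponentially many independence queries are necessary; their proof gives about $2^{n/20}$ for $k=2$.

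We show that exhaustive search has the optimal exponent. For all $2\le k<r$, the randomized query complexity is $\binom nr^{1-o(1)}$, even if one of the matroids is a known partition matroid. In particular, it is $2^{n-o(n)}$ for $k=2$. For $k=2$ with a partition matroid, we also determine the second term of the exponent up to a factor $O(\sqrt{\log n})$.

Finally, we prove that an exponential lower bound survives approximation. For every fixed $k$, it takes $2^{\Omega(n)}$ queries to distinguish partitionable instances from those in which any $k$ common independent sets miss a constant fraction of the elements.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two basic problems of matroid optimization are finding a common basis of two matroids \cite{edmonds} and partitioning the ground set of one matroid into bases \cite{ef}. Both are solvable with polynomially many independence queries. Their combination is the \textsc{PartitionIntoCommonBases} problem: given matroids $M_1$ and $M_2$ of rank $r$ on a set $S$ of size $n=kr$, decide whether $S$ can be partitioned into $k$ common bases. It contains the edge-coloring of regular bipartite graphs \cite{konig}, and Rota's basis conjecture predicts a positive answer for a family of its instances. Harvey, Kir\'aly and Lau \cite{hkl} reduced it, on a larger ground set, to the case where $M_2$ is a partition matroid.

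B\'erczi and Schwarcz \cite{bs} proved that the problem requires exponentially many queries already for $k=2$. Their instances have $40t$ elements and force $\frac12\binom{2t}{t}$ queries, which is $2^{n/20-o(n)}$. H\"orsch, Imolay, Mizutani, Oki and Schwarcz \cite{himos} found another construction based on paving matroids. As observed in \cite{dks}, both constructions give bounds of the form $c^n$ with $c<2$. For a graphic matroid and a partition matroid, NP-hardness was proved by B\'erczi, Cs\'aji and Kir\'aly \cite{bck} for $k=2$, and by H\"orsch, Kaiser and Kriesell \cite{hkk} for every $k\ge2$.

The closest earlier work on optimal exponents is that of Doron-Arad, Kulik and Shachnai \cite{dks}. They showed that finding a common basis of \emph{three} matroids requires $2^{n-O(\sqrt n\log n)}$ queries. This does not give the same bound for our problem. The case $k=2$ is only a special case of the intersection of four matroids, namely of $M_1$, $M_2$ and their duals, and a reduction in the opposite direction can afford to add only $o(n)$ elements.

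Let $Q(k,r)$ be the smallest number of queries with which a randomized algorithm decides \textsc{PartitionIntoCommonBases} with error probability at most $1/3$. Querying all $r$-element sets shows that $Q(k,r)\le2\binom nr$. Our main result matches this bound in the exponent.

\begin{restatable}{theorem}{MainTheorem}\label{thm:main}
Let $2\le k<r$ and $n=kr$. Then, as $n\to\infty$ and uniformly in $k$,
\[
Q(k,r)\ge\binom nr\, n^{-O(\sqrt n)}\qquad\text{and}\qquad Q(k,r)=\binom nr^{1-o(1)}.
\]
The lower bounds hold even if $M_2$ is a partition matroid known to the algorithm.
\end{restatable}

For fixed $k$, the base of the exponential in $n$ is therefore exactly $k/(k-1)^{1-1/k}$, which is $2$ for $k=2$. The proof uses the method of hiding a single basis, due to Lov\'asz \cite{lovasz} and Jensen and Korte \cite{jk}, and the idea of \cite{dks} of hiding it among the subsets of a grid with prescribed row and column sums. The new ingredient is a matroid that, with only $k$ additional elements, both enforces the column sums and hides the basis.

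For two bases and a partition matroid, the loss in Theorem~\ref{thm:main} is almost best possible.

\begin{restatable}{theorem}{SecondTheorem}\label{thm:second}
If $k=2$ and $M_2$ is an explicitly given partition matroid, then \textsc{PartitionIntoCommonBases} can be solved deterministically with $2^{n-\Omega(\sqrt{n\log n})}$ queries, while every randomized algorithm needs $2^{n-O(\sqrt n\log n)}$ queries.
\end{restatable}

In the negative instances of \cite{bs} and of Theorem~\ref{thm:main}, $k$ common independent sets cover all but at most two elements. These instances thus say nothing about approximate partitions. Our last result shows that those are exponentially hard as well.

\begin{restatable}{theorem}{GapTheorem}\label{thm:gap}
There is a constant $c>0$ with the following property. Let $k\ge2$ and let $n\ge k^3/c$ be a multiple of $k$. Every randomized algorithm needs at least $2^{cn/k^3}$ queries to distinguish between the following cases for two matroids of rank $n/k$ on $n$ elements, even if $M_2$ is a known partition matroid:
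\begin{enumerate}[(i)]
\item the ground set can be partitioned into $k$ common bases;
\item any $k$ common independent sets leave at least $cn/k^3$ elements uncovered.
\end{enumerate}
\end{restatable}

Hence, for fixed $k$, maximizing the size of the union of $k$ common independent sets has no approximation scheme with $2^{o(n)}$ queries. Some dependence of the gap on $k$ is unavoidable. Arndt, Moseley, Pruhs, Swamy and Zlatin \cite{ampsz} showed that if each matroid can be covered by $k=\omega(\log n)$ independent sets, then a cover by $(1+o(1))k$ common independent sets can be found efficiently.

\medskip

Section~\ref{sec:prelim} collects notation and two standard lemmas. Section~\ref{sec:main} describes the basic construction and proves Theorem~\ref{thm:main}, together with a bound for rainbow bases that is tight up to a polynomial factor. Theorems~\ref{thm:second} and~\ref{thm:gap} are proved in Sections~\ref{sec:second} and~\ref{sec:gap}. Section~\ref{sec:conclusions} lists what remains open.

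\section{Preliminaries}\label{sec:prelim}

Logarithms are to base $2$. We write $X+e$ for $X\cup\{e\}$ and $r_M$ for the rank function of a matroid $M$. A \textbf{partition matroid} is given by a partition of the ground set into \textbf{classes}, each with a \textbf{capacity} not exceeding its size. A set is independent if it respects all capacities. The partition matroid is \textbf{unitary} if all capacities are $1$.

A \textbf{query} asks whether a set is independent in one of the two matroids. A rank query can be simulated by $n$ such queries, so our lower bounds hold for rank oracles after division by $n$. \textbf{Padding} an instance means adding the same uniform matroid of rank $1$ on $k$ new elements to both matroids as a direct summand. It increases the ranks by one and does not change the minimum number of elements left uncovered by $k$ common independent sets.

\begin{lemma}\label{lem:needle}
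Suppose that a randomized algorithm rejects a matroid $M$ and accepts each of the matroids $M^1,\dots,M^N$ on the same ground set, in each case with probability at least $2/3$. If for every set $I$ there is at most one $i$ such that $M$ and $M^i$ disagree on the independence of $I$, then the algorithm makes at least $N/3$ queries on $M$ in expectation.
\end{lemma}
\begin{proof}
Run the algorithm on $M$ and on $M^i$ with the same random bits. The outputs differ with probability at least $1/3$. When they do, the run on $M$ queries a set on which $M$ and $M^i$ disagree. Summing over $i$ proves the lemma.
\end{proof}

An \textbf{$f$-factor} of a graph is an edge set having degree $f(v)$ at every node $v$. Splitting each node $v$ into $f(v)$ nodes of equal degree and applying K\H{o}nig's edge-coloring theorem \cite{konig} gives the following.

\begin{lemma}\label{lem:konig}
Let $\ell$ be a positive integer. If every node $v$ of a bipartite multigraph has degree $\ell f(v)$, where $f$ is integer-valued, then its edge set can be partitioned into $\ell$ $f$-factors.
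\end{lemma}

We call a family of sets of equal size \textbf{separated} if $|X-Y|\ge2$ for any two distinct members $X$ and $Y$. The $f$-factors of a simple bipartite graph form a separated family. Indeed, the symmetric difference of two of them has even degrees, so it contains a cycle and has at least four edges.

\section{Optimal hardness in the independence oracle model}\label{sec:main}

Let $k\ge2$, and let $E$ be a set partitioned into \textbf{columns}, where each column $C$ has size $kf(C)$ for a positive integer $f(C)$. A set $X\subseteq E$ is \textbf{exact} if $|X\cap C|=f(C)$ for every column $C$. Exact sets have size $\rho=|E|/k$.

Let $T=\{s,t_1,\dots,t_{k-1}\}$ be a set of new elements, called \textbf{tokens}. Let $N$ be the partition matroid on $E\cup T$ in which each column $C$ has capacity $f(C)$, the class $\{s\}$ has capacity $1$, and $t_1,\dots,t_{k-1}$ are loops. For a separated family $\cF$ of exact sets, define
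\[
\cI(\cF)=\{I\subseteq E\cup T:\ |I|\le\rho+1,\ r_N(I)\ge|I|-1\}-\{X+s:\ X\in\cF\}.
\]

\begin{lemma}\label{lem:token}
$\cI(\cF)$ is the family of independent sets of a matroid $M(\cF)$ of rank $\rho+1$ with the following properties.
\begin{enumerate}[(a)]
\item If $X$ is exact, then $X+t_i$ is a basis for every $i$, and $X+s$ is a basis if and only if $X\notin\cF$.
\item If $E\cup T$ is partitioned into $k$ independent sets containing one token each, then the set containing $s$ has the form $X+s$, where $X$ is exact and $X\notin\cF$.
\end{enumerate}
\end{lemma}
\begin{proof}
The family $\cI(\emptyset)$ defines a matroid, namely the $(\rho+1)$-truncation of the union of $N$ with the uniform matroid of rank $1$. The removed sets are bases of this matroid, so $\cI(\cF)$ is non-empty and closed under taking subsets.

Let $I,J\in\cI(\cF)$ with $|I|<|J|$. The augmentation of $I$ from $J$ in $\cI(\emptyset)$ remains valid unless $|I|=\rho$ and $I$ is contained in a removed set $H$. In that case $I$ is independent in $N$, and $H$ is the only removed set containing $I$ because $\cF$ is separated. Since $|J|=|H|$ and $J\ne H$, there is an element $e\in J-H$. Then $r_N(I+e)\ge\rho$ and $I+e$ is not a removed set, so $I+e\in\cI(\cF)$. Thus $M(\cF)$ is a matroid. Its rank and property (a) follow directly from the definition.

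In (b), every set of the partition has size $\rho+1$, as $|E\cup T|=k(\rho+1)$. Write the set containing $t_i$ as $X_i+t_i$. Since $t_i$ is a loop of $N$, the set $X_i$ is independent in $N$. It has size $\rho$, so it is exact. Therefore $X=E-(X_1\cup\dots\cup X_{k-1})$ is exact as well, and $X\notin\cF$ by (a).
\end{proof}

The lemma turns lower bounds into a counting problem.

\begin{lemma}\label{lem:factors}
Let $G=(U,V;E)$ be a simple bipartite graph with $|E|\le k(r-1)$ in which every node $v$ has degree $kf(v)$ for a positive integer $f(v)$. Let $\cF$ be the family of its $f$-factors. Then $Q(k,r)\ge|\cF|/3$. The bound holds with a fixed partition matroid $M_2$, which is unitary if $f\equiv1$ on $V$.
\end{lemma}
\begin{proof}
By padding, we may assume that $|E|=k(r-1)$. Let the columns be the stars of the nodes in $U$. Then $\cF$ is a separated family of exact sets. Let the classes of $M_2$ be the star of each $v\in V$, with capacity $f(v)$, and the set $T$, with capacity $1$.

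Suppose that $E\cup T$ is partitioned into common bases of $M(\cF)$ and $M_2$. Each of them contains one token. By Lemma~\ref{lem:token}(b), one of them is $X+s$ with $X$ exact and $X\notin\cF$. Exactness gives $X$ degree $f(u)$ at every $u\in U$, and $M_2$ gives it degree $f(v)$ at every $v\in V$. Hence $X\in\cF$, a contradiction.

Now fix $X\in\cF$. By Lemma~\ref{lem:konig}, $E-X$ can be partitioned into $f$-factors $X_1,\dots,X_{k-1}$. By Lemma~\ref{lem:token}(a), the sets $X+s,X_1+t_1,\dots,X_{k-1}+t_{k-1}$ are common bases of $M(\cF-\{X\})$ and $M_2$. The matroids $M(\cF)$ and $M(\cF-\{X\})$ disagree only on $X+s$, so Lemma~\ref{lem:needle} applies.
\end{proof}

For $k=2$ and $G=K_{2,2}$, the negative instance is the familiar one formed by the graphic matroid of $K_4$ and its three perfect matchings. Larger graphs give the main theorem.

\MainTheorem*
\begin{proof}
Let $m=\lfloor\sqrt{(r-1)/k}\rfloor\ge1$, $a=km$ and $\rho=km^2$. Then $a^2=k\rho\le k(r-1)$. Also $r\le k(m+1)^2$, so $r-\rho\le3a\le3\sqrt n$. We apply Lemma~\ref{lem:factors} to $K_{a,a}$ with $f\equiv m$. Its $f$-factors are the $a\times a$ zero-one matrices with all row and column sums equal to $m$.

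\begin{claim}\label{cl:count}
There are at least $\binom{k\rho}{\rho}/(a+1)^{2a}$ such matrices.
\end{claim}
\begin{proof}
Group the $\binom{k\rho}{\rho}$ zero-one matrices with $\rho$ ones according to their row and column sums. There are at most $(a+1)^{2a}$ groups, so it suffices to show that the group with all sums equal to $m$ is a largest one.

Suppose that the prescribed sum of row $i$ exceeds that of row $j$ by at least $2$. Fix the other rows of a matrix in the group. The column sums then determine the set of columns in which rows $i$ and $j$ differ, and the entries in all other columns. If this set has size $q$, then there are $\binom qu$ completions, where $u-(q-u)\ge2$ is the difference of the two row sums. After moving one unit from the sum of row $i$ to that of row $j$, there are $\binom q{u-1}\ge\binom qu$ completions. The same argument applies to columns. Finitely many such steps make all sums equal to $m$ without decreasing the size of the group.
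\end{proof}

Let $\beta=k^k/(k-1)^{k-1}<ek$. For every positive integer $j$, the number $\binom{kj}{j}\beta^{-j}$ is the largest of the $kj+1$ probabilities of the binomial distribution with parameters $kj$ and $1/k$. It therefore lies between $1/(kj+1)$ and $1$. By Lemma~\ref{lem:factors} and Claim~\ref{cl:count},
\[
Q(k,r)\ge\frac{\beta^\rho}{3(n+1)(a+1)^{2a}}
\ge\frac{\binom nr}{3(n+1)(ek)^{3\sqrt n}(\sqrt n+1)^{2\sqrt n}}
=\binom nr\, n^{-O(\sqrt n)}.
\]

For the second statement, note that $r\to\infty$ and $k^r\le\binom nr\le(ek)^r$. If $k\le\sqrt r$, then $\sqrt n\log n=o(r)$ and the above bound suffices. If $\sqrt r<k<r$, apply Lemma~\ref{lem:factors} with $f\equiv1$ to a simple $k$-regular bipartite graph with $r-1$ nodes on each side. By the theorem of Egorychev \cite{egorychev} and Falikman \cite{falikman}, a doubly stochastic matrix of order $q$ has permanent at least $q!/q^q\ge e^{-q}$. The graph thus has at least $(k/e)^{r-1}$ perfect matchings. Since $k>\sqrt r$ tends to infinity, this number is $\binom nr^{1-o(1)}$.
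\end{proof}

When $M_2$ is unitary, the common bases are usually called rainbow bases. There are then only $k^r$ candidates, and nearly all of them have to be examined.

\begin{corollary}\label{cor:rainbow}
Let $2\le k<r$, and let $M_2$ be a known unitary partition matroid with $r$ classes of size $k$. The randomized query complexity of \textsc{PartitionIntoCommonBases} lies between $k^{r-k}/(3r^{k-1})$ and $k^r$.
\end{corollary}
\begin{proof}
For the upper bound, query every basis of $M_2$ in $M_1$. For the lower bound, let $\rho\ge r-k$ be the largest multiple of $k$ smaller than $r$. Apply Lemma~\ref{lem:factors} to the complete bipartite graph with $|U|=k$ and $|V|=\rho$. The number of its $f$-factors is $\rho!/((\rho/k)!)^k$. This is the largest of at most $(\rho+1)^{k-1}\le r^{k-1}$ multinomial coefficients whose sum is $k^\rho$.
\end{proof}

\section{The second-order term for two bases}\label{sec:second}

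The partition matroid in the proof of Theorem~\ref{thm:main} has, for $k=2$, about $\sqrt n$ large classes of size about $\sqrt n$. No other choice is substantially harder: small classes leave few candidates, while a large class can be handled in polynomial time.

\SecondTheorem*
\begin{proof}
The lower bound is contained in Theorem~\ref{thm:main}. For the algorithm, we may assume that the size of every class of $M_2$ is twice its capacity, as otherwise the answer is negative. Let $K$ be a largest class, let $b=|K|$, and let $b_1,\dots,b_q$ be the sizes of the other classes.

Enumerate the partitions $S-K=Z\cup Z'$ that halve every class other than $K$. For each of them, test whether $Z$ and $Z'$ are independent in $M_1$. If they are, use the matroid partition algorithm \cite{ef} to test whether $K$ can be partitioned into an independent set $Y$ of $M_1/Z$ and an independent set $Y'$ of $M_1/Z'$. This takes polynomially many queries. Both contractions have rank $b/2$, so a successful test gives $|Y|=|Y'|=b/2$, and then $Z\cup Y$ and $Z'\cup Y'$ are common bases. Conversely, any partition into two common bases makes one of the tests succeed.

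Since $\binom{x}{x/2}\le2^x/\sqrt x$ for even $x>0$, we enumerate at most $2^{n-g}$ partitions, where $g=b+\frac12\sum_i\log b_i$. The function $(\log x)/x$ is non-increasing on the positive even integers. Hence
\[
g\ge b+\frac{(n-b)\log b}{2b}\ge\frac b2+\frac{n\log b}{2b}.
\]
If $b\le n^{1/3}$, then $g\ge n^{2/3}/2$. Otherwise the inequality of arithmetic and geometric means gives $g\ge\sqrt{n\log b}\ge\sqrt{(n\log n)/3}$.
\end{proof}

\section{Hardness of approximate partitions}\label{sec:gap}

To prove Theorem~\ref{thm:gap}, we use many small copies of the matroid of Lemma~\ref{lem:token} to impose the local constraints of an expander code. They force one set of any almost complete cover to be close to one of a family of sets that are far apart. One further matroid excludes the neighborhoods of all these sets.

The codes are those of Tanner \cite{tanner} and Sipser and Spielman \cite{ss}. The clustering of their approximate codewords is a known phenomenon, see e.g.\ \cite{abn}, and we prove the version that we need. Enforcing consistency along the edges of an expander goes back to Papadimitriou and Yannakakis \cite{py}.

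Let $\delta=1/100$ and fix a sufficiently large even constant $d$. By the Gilbert--Varshamov bound \cite{ms}, there is a linear code $\cC\subseteq\mathbb F_2^d$ of dimension at least $3d/4$ and minimum distance at least $\delta d$. By Friedman's theorem \cite{friedman}, for every sufficiently large $m$ there is a simple $d$-regular graph $\Gamma$ on $m$ nodes whose second largest eigenvalue is at most $2\sqrt{d-1}+1\le\delta d/2$. If $e(U)$ is the number of edges induced by a node set $U$, then the eigenvalue bound gives
\begin{equation}\label{eq:mix}
2e(U)\le d|U|\left(\frac{|U|}{m}+\frac\delta2\right).
\end{equation}
In particular, at least $d|U|/4$ edges leave $U$ whenever $|U|\le m/2$.

At each node, identify the incident edges with the $d$ coordinates. An \textbf{assignment} $\alpha$ chooses a word $\alpha_u\in\cC$ for every node $u$. It \textbf{violates} an edge $e=uv$ if $\alpha_u(e)\ne\alpha_v(e)$, and it is \textbf{valid} if it violates no edge. The valid assignments form a linear space of dimension at least $3dm/4-dm/2=dm/4$. The distance of two assignments is their Hamming distance as strings of $dm$ bits. Set
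\[
h=\lfloor\delta^2dm/8\rfloor\qquad\text{and}\qquad\tau=\delta h/16,
\]
where $m$ is large enough that $h>0$.

\begin{lemma}\label{lem:cluster}
There is a family $\cA$ of assignments, containing all valid ones, such that any two members are at distance more than $2h$, and every assignment violating at most $\tau$ edges is within distance $h/2$ of a member.
\end{lemma}
\begin{proof}
Let $\alpha$ and $\alpha'$ each violate at most $q$ edges, and let $\Delta$ be their distance. We show that $\Delta>2h$ or $\Delta\le8q/\delta$. For $U=\{u:\alpha_u\ne\alpha'_u\}$ we have $\delta d|U|\le\Delta\le d|U|$. If $|U|>\delta m/4$, then $\Delta>2h$. Suppose that $|U|\le\delta m/4$. An edge $e=uv$ with $\alpha_u(e)\ne\alpha'_u(e)$ and $v\notin U$ is violated by $\alpha$ or by $\alpha'$. So, by \eqref{eq:mix},
\[
\delta d|U|\le\Delta\le2e(U)+2q\le\tfrac34\delta d|U|+2q,
\]
which yields $\Delta\le d|U|\le8q/\delta$.

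Taking $q=0$ shows that distinct valid assignments are at distance more than $2h$. Extend them to a maximal family $\cA$ of assignments that violate at most $\tau$ edges and have pairwise distances more than $2h$. Any assignment violating at most $\tau$ edges is within distance $2h$ of a member of $\cA$, and hence within distance $8\tau/\delta=h/2$ of it.
\end{proof}

\GapTheorem*
\begin{proof}
We first describe the ground set. A \textbf{link} is a set of $k$ elements: one \textbf{head} and $k-1$ \textbf{tails}, one of which is \textbf{marked}. We take the following pairwise disjoint links, and designate some of their elements as \textbf{ports} of nodes of $\Gamma$.
\begin{itemize}
\item For every ordered pair $(u,v)$ of adjacent nodes and every $i\in\{0,1,*\}$, there is a link $L(u,v,i)$. Its head is a port of $u$ and its tails are ports of $v$.
\item Every node $u$ has $2d$ \textbf{displays}: one for each incident edge, and $d$ \textbf{constant} ones. A display consists of $k$ elements $z_0,\dots,z_{k-1}$, which are not ports. Each $z_j$ is the head of its own link, whose tails are ports of $u$.
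\end{itemize}
Every node has $kp$ ports, where $p=3d+2d(k-1)$. Let $E_u$ be a $k\times kp$ array whose last row consists of the ports of $u$ and whose other entries are new elements. Let $T_u$ be a new set of $k$ tokens, with $s_u$ in the role of $s$. Let $S_0$ be the union of all $R=2dm$ displays. The ground set is the disjoint union
\[
S=S_0\cup\bigcup_u(E_u\cup T_u).
\]
The classes of $M_2$ are the links and the sets $T_u$, with capacity $1$, and the first $k-1$ rows of each array, with capacity $p$. The size of every class is $k$ times its capacity.

Next we encode words. Under a word $w\in\cC$ at a node $u$, the display of an edge $e$ has \textbf{value} $w(e)$, and the constant displays have value $0$. Let $P_u(w)$ consist of the following $p$ ports of $u$:
\begin{itemize}
\item for each edge $e=uv$, the heads of $L(u,v,*)$ and $L(u,v,w(e))$, and the marked tail of $L(v,u,1-w(e))$;
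\item for each display of $u$, the marked tails of the $k-1$ links whose head $z_j$ has index $j$ different from the value of the display.
\end{itemize}
Apply the construction of Section~\ref{sec:main} to $E_u\cup T_u$, with the columns of the array as columns and $f\equiv1$. Let $\cF_u$ consist of the exact sets that have $p$ elements in every row and whose set of ports is \emph{not} $P_u(w)$ for any $w\in\cC$. These sets are factors of $K_{k,kp}$ with the same degrees, so $\cF_u$ is separated and $M(\cF_u)$ is defined.

For an assignment $\alpha$, let $Z(\alpha)\subseteq S_0$ contain from each display of each node $u$ the element $z_i$, where $i$ is the value of the display under $\alpha_u$. Then $|Z(\alpha)|=R$, and $|Z(\alpha)-Z(\alpha')|$ is the distance of $\alpha$ and $\alpha'$. Take $\cA$ from Lemma~\ref{lem:cluster}. For $\cA'\subseteq\cA$, call $I\subseteq S_0$ independent if
\[
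|I|\le R\qquad\text{and}\qquad|I\cap Z(\alpha)|\le R-h\quad\text{for all }\alpha\in\cA'.
\]
This is an elementary split matroid in the sense of \cite{split}; we verify the properties that we use.

\begin{claim}\label{cl:split}
These sets are the independent sets of a matroid $M_0(\cA')$ of rank $R$. Moreover, if $|I|\le R$, then at most one $\alpha\in\cA$ satisfies $|I\cap Z(\alpha)|\ge R-h$.
\end{claim}
\begin{proof}
Two such assignments would give $|I|>2(R-h)-(R-2h)=R$. Now let $I$ and $J$ be independent with $|I|<|J|$. If $|I\cap Z(\alpha)|<R-h$ for all $\alpha\in\cA'$, then any element of $J-I$ can be added to $I$. Otherwise equality holds for exactly one $\alpha\in\cA'$. Then $|J-Z(\alpha)|>|I-Z(\alpha)|$, and any element of $J-(I\cup Z(\alpha))$ can be added. Finally, the $R$ elements $z_1$ form an independent set, as they meet each $Z(\alpha)$ in at most $R/2\le R-h$ elements.
\end{proof}

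Let $M_1(\cA')=M_0(\cA')\oplus\bigoplus_uM(\cF_u)$. Like $M_2$, this matroid has rank $|S|/k$.

\begin{claim}\label{cl:yes}
If $\alpha$ is valid, then $S$ can be partitioned into $k$ common bases of $M_1(\cA-\{\alpha\})$ and $M_2$.
\end{claim}
\begin{proof}
Extend $P_u(\alpha_u)$ to an exact set $X_u\subseteq E_u$ with $p$ elements in each row, by distributing the remaining $(k-1)p$ columns evenly among the first $k-1$ rows. Let $B=Z(\alpha)\cup\bigcup_u(X_u+s_u)$. By Lemmas~\ref{lem:token}(a) and~\ref{lem:cluster}, $B$ is a basis of $M_1(\cA-\{\alpha\})$.

To see that $B$ is a basis of $M_2$, we check that it meets every link once. From $L(u,v,*)$ it contains only the head. For $e=uv$ and $i\in\{0,1\}$, it contains the head of $L(u,v,i)$ if $\alpha_u(e)=i$, and the marked tail if $\alpha_v(e)\ne i$. Exactly one of these holds, as $\alpha$ is valid. From the link of a display element $z_j$, it contains the head if $j$ is the value of the display, and the marked tail otherwise.

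Form a bipartite multigraph with the displays, the columns and the sets $T_u$ on one side, and the classes of $M_2$ on the other. Each element of $S-B$ is an edge joining the two sets that contain it. By Lemma~\ref{lem:konig}, $S-B$ splits into $k-1$ bases of $M_2$, each meeting every display, every column and every $T_u$ exactly once. Let $B'$ be one of them. As $s_u\notin B'$, the set $B'\cap(E_u\cup T_u)$ is a basis of $M(\cF_u)$ by Lemma~\ref{lem:token}(a). The elements $z_0$ of the constant displays lie in $B$, so $B'$ meets every $Z(\alpha')$ in at most $R/2\le R-h$ elements. Thus $B'$ is a common basis.
\end{proof}

\begin{claim}\label{cl:no}
Any $k$ common independent sets of $M_1(\cA)$ and $M_2$ leave more than $\tau/d$ elements uncovered.
\end{claim}
\begin{proof}
Suppose that $I_1,\dots,I_k$ leave $\ell\le\tau/d$ elements uncovered. We may assume that they are disjoint. If a class of $M_2$ is completely covered, then every $I_j$ meets it in exactly its capacity. Call a node $u$ \textbf{intact} if $E_u$, $T_u$ and the displays of $u$ are completely covered. At most $\ell$ nodes are not intact.

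For an intact node $u$, let $I_{\gamma(u)}$ be the set containing $s_u$. By Lemma~\ref{lem:token}(b), $I_{\gamma(u)}\cap E_u$ is exact and does not belong to $\cF_u$. It has $p$ elements in each of the first $k-1$ rows, and hence also in the last. So its set of ports is $P_u(\alpha_u)$ for some $\alpha_u\in\cC$. Choose $\alpha_u\in\cC$ arbitrarily at the other nodes.

Let $e=uv$ join two intact nodes. The link $L(u,v,*)$ is covered and $I_{\gamma(v)}$ contains none of its tails, so $I_{\gamma(v)}$ contains its head. The head also lies in $I_{\gamma(u)}$, whence $\gamma(u)=\gamma(v)$. If $\alpha$ violated $e$, then this set would contain both the head and the marked tail of $L(u,v,\alpha_u(e))$, which is impossible. Thus $\alpha$ violates at most $d\ell\le\tau$ edges, and some $\alpha'\in\cA$ is within distance $h/2$ of $\alpha$.

Let $V_j$ be the set of intact nodes with $\gamma(u)=j$, and assume that $V_1$ is the largest. For $j>1$ we have $|V_j|\le m/2$, so at least $d|V_j|/4$ edges leave $V_j$. All of them end at nodes that are not intact. Therefore $\sum_{j>1}|V_j|\le4\ell$, and $|V_1|\ge m-5\ell$.

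Consider a display of a node $u\in V_1$, with value $i$ under $\alpha_u$. The link of $z_i$ is covered and $I_1$ contains none of its tails, so $z_i\in I_1$. Hence $I_1$ misses at most $2d\cdot5\ell\le10\tau$ elements of $Z(\alpha)$. It follows that
\[
|I_1\cap Z(\alpha')|\ge R-10\tau-h/2>R-h,
\]
contradicting the independence of $I_1$ in $M_1(\cA)$.
\end{proof}

If $M_1(\cA)$ and $M_1(\cA-\{\alpha\})$ disagree on a set $I$, then $|I\cap S_0|\le R$ and $|I\cap Z(\alpha)|>R-h$. By Claim~\ref{cl:split}, this happens for at most one $\alpha$. There are at least $2^{dm/4}$ valid assignments. By Lemma~\ref{lem:needle}, at least $2^{dm/4}/3$ queries are needed to distinguish the instances of Claim~\ref{cl:yes} from that of Claim~\ref{cl:no}.

Finally, $|S|=\kappa m$, where $\kappa=k(2d+kp+1)=\Theta(k^3)$. Given $n$, take $m=\lfloor n/\kappa\rfloor$ and pad the instances to $n$ elements. If $c$ is a small enough absolute constant and $n\ge k^3/c$, then $m$ is sufficiently large, $\tau/d\ge cn/k^3$, and $2^{dm/4}/3\ge2^{cn/k^3}$.
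\end{proof}

\section{Conclusions}\label{sec:conclusions}

We determined the exponent of the query complexity of partitioning into $k$ common bases for all $2\le k<\sqrt n$. We also showed that, for fixed $k$, the problem remains exponentially hard when a small constant fraction of the elements may stay uncovered.

Several questions are not settled by our proofs. The range $k\ge\sqrt n$ is not covered, and the second-order terms in Theorem~\ref{thm:second} differ by a factor of order $\sqrt{\log n}$. For $k=2$ and two arbitrary matroids, the best upper bound we know is $2^{n-\Omega(\log^2n)}$, obtained by applying the algorithm of \cite{dks} to the two matroids and their duals. We do not know whether the base in Theorem~\ref{thm:gap} can be made to approach that of Theorem~\ref{thm:main} as the gap tends to zero.

Our bounds also do not exclude an efficient algorithm that finds $k-1$ disjoint common bases whenever a partition into $k$ exists. Deciding whether there is one seems to require a different idea, since Lemma~\ref{lem:token}(b) uses all $k$ sets.

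\end{document}
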